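\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{{\mathbf{n}}}
\newcommand{\RR}{{\mathbf{R}}}
\newcommand{\Sph}{{\mathbf{S}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{{\mathrm{e}}}
\newcommand{\cL}{{\mathcal{L}}}

\title[Rigidity of cylindrical shrinkers]{Rigidity of cylindrical shrinkers from an integral identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding, Ilmanen and Minicozzi proved that a shrinker which is mean convex,
with bounded curvature, in a large enough ball is a round cylinder. We give a
short proof of their theorem, in every dimension and with no regularity
assumed outside the ball.

The proof rests on one exact identity, obtained by putting a cubic vector
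field into the first variation formula. It forces a shrinker near a cylinder
to split off a Euclidean factor. There is no iteration over scales, no use of
the flow, and no regularity theory for varifolds.
\end{abstract}

\maketitle

\section{Introduction}

Singularities of mean curvature flow are modeled on \emph{shrinkers}, the
critical points of Gaussian area. The basic examples in $\RR^{n+1}$ are the
\emph{generalized cylinders}. These are the rotations about the origin of
$\Sph^k\times\RR^{n-k}$, $0\le k\le n$, where $\Sph^k\subset\RR^{k+1}$ is the
sphere of radius $\sqrt{2k}$ about $0$. For $k=0$, the first factor is a point
and the cylinder is a hyperplane.

\vskip2mm
We will give a new proof of the main theorem of \cite{CIM}, which says that
these examples can be recognized from a bounded piece:

\begin{Thm}[\cite{CIM}]\label{t:main}
For all $n$, $\lambda_0$ and $C$, there is a radius $R=R(n,\lambda_0,C)$ with
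the following property. Let $\Sigma^n\subset\RR^{n+1}$ be a shrinker with
entropy at most $\lambda_0$, and suppose that
\begin{itemize}
\item[($\dagger$)] in $B_R$, $\Sigma$ is smooth and has $H\ge0$ and $|A|\le C$.
\end{itemize}
Then $\Sigma$ is a generalized cylinder.
\end{Thm}

The difficulty is that almost nothing is assumed outside $B_R$. We get around
this with the following identity, which holds on every shrinker of finite
entropy and for every constant vector $e$:
\begin{equation}\label{e:intro}
\int_\Sigma\left(|x|^2-2n\right)\langle\nn,e\rangle^2\,\e^{-|x|^2/4}=0\,.
\end{equation}
Here $\nn$ is the unit normal.

\vskip2mm
The proof in \cite{CIM} alternates two steps infinitely many times. One
enlarges the cylindrical region, using Brakke's regularity theorem. The other
recovers the lost estimates, using the Simons equation for $A/H$. Guang and
Zhu \cite{GZ} adapted this scheme to remove the bound on $|A|$ when $n\le6$.
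Zhu \cite{Z} kept the iteration, but based the second step on a second order
expansion of the shrinker equation. More recently, the rigidity of cylinders
was reproved by Ghosh \cite{G}, using comparison flows and a three annulus
lemma, and by Bamler and Lai \cite{BL}, using pseudolocality and their
PDE--ODI principle. The last three papers also reprove the uniqueness of
cylindrical tangent flows from \cite{CM3}, which we do not address.

We have not found \eqref{e:intro} in the literature, but several of the
surrounding ideas are known. Gaussian moment identities of a similar kind are
in section $3$ of \cite{CM1}. Blowing up a small quantity, with a
non-concentration estimate to keep the limit from vanishing, is a method of
Simon \cite{S}. Fang and Han \cite{FH} apply it to cylinders over minimal
cones, where they control the Gaussian tail by a second moment bound. One may
view \eqref{e:intro} as an exact, nonlinear form of the second order
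obstruction in \cite{Z}. For Ricci shrinkers, Fang and Li \cite{FL} detect the
corresponding obstruction by testing against a radial quadratic polynomial,
and then iterate.

\subsection{Shrinkers with singularities}

As in \cite{CIM}, Theorem \ref{t:main} is proved for weak solutions. A
\emph{shrinker} will be a nonzero integral $n$-varifold that is stationary for
Gaussian area. It is \emph{smooth} in an open set if it is given there by a
smooth properly embedded hypersurface with multiplicity one. The condition
$H\ge0$ refers to some continuous choice of unit normal. Singularities outside
$B_R$ cost us nothing, since the only facts used there are the first variation
formula and the entropy bound.

\subsection{Outline of proof}

By compactness, it is enough to consider shrinkers that converge smoothly on
compact sets to a cylinder. We will show that they are invariant under
translation along a subspace close to the axis. If not, then suitable
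functions $\langle\nn,e\rangle$ can be normalized to have Gaussian $L^2$ norm
one. By \eqref{e:intro}, their second moment is exactly $2n$, so none of their
norm escapes to infinity. The limit is then a linear function along the axis
of the cylinder, with norm one and second moment at most $2n$. However, such a
function has second moment $2n+4$. Thus the shrinkers split, and the theorem
reduces to the case of a compact cross-section.

\section{Notation and background}

Apart from standard elliptic theory, the one result that we quote is the
classification of \emph{complete} mean convex shrinkers, which is also the
starting point of \cite{CIM}.

\begin{Thm}[\cite{H1}, \cite{H2}; theorem $0.17$ in \cite{CM1}]\label{t:class}
A connected, complete, smooth embedded shrinker in $\RR^{n+1}$ without
boundary that has polynomial volume growth and $H\ge0$ is a generalized
cylinder.
\end{Thm}

\subsection{Notation}

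Set $\rho=(4\pi)^{-n/2}\e^{-|x|^2/4}$. Integrals over $\Sigma$ are taken with
respect to its mass measure $\mu$. The normal $\nn$ is defined $\mu$-almost
everywhere up to sign, and $v^T$ is the tangential part of a vector $v$. The
shrinker condition is that
\begin{equation}\label{e:first}
\int_\Sigma\left(\dv_\Sigma X-\tfrac12\langle x,X\rangle\right)\rho=0
\end{equation}
for all compactly supported $C^1$ vector fields $X$ on $\RR^{n+1}$. The
entropy $\lambda(\Sigma)$ is the supremum of the Gaussian area $\int\rho$ over
all translates and dilates of $\Sigma$. If $\lambda(\Sigma)\le\lambda_0$, then
\begin{equation}\label{e:area}
\int_\Sigma\rho\le\lambda_0\qquad\text{and}\qquad
\mu(B_r(x_0))\le c_n\lambda_0\,r^n\quad\text{for all }x_0\text{ and }r\,.
\end{equation}
In this case, a cutoff and dominated convergence extend \eqref{e:first} to all
polynomial vector fields.

Where $\Sigma$ is smooth, $A$ is its second fundamental form,
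$H=\dv_\Sigma\nn$, and \eqref{e:first} says that
$H=\frac12\langle x,\nn\rangle$. On normal graphs, the linearization of
$\frac12\langle x,\nn\rangle-H$ is the operator $L$ of \cite{CM1}:
\[
L=\cL+|A|^2+\tfrac12\,,\qquad \cL=\Delta-\tfrac12\nabla_{x^T}\,.
\]
The Codazzi equation gives $\Delta\nn=\nabla H-|A|^2\nn$, and the shrinker
equation gives $\nabla H=\frac12\nabla_{x^T}\nn$. Hence, for every constant
vector $e$,
\begin{equation}\label{e:trans}
\cL\langle\nn,e\rangle+|A|^2\langle\nn,e\rangle=0\,.
\end{equation}

We say that $\Sigma_i$ \emph{converges smoothly with multiplicity one} to
$\Gamma$ if, in each fixed ball and for large $i$, $\Sigma_i$ is the normal
graph of a single function over a domain in $\Gamma$, and these functions tend
to zero with all derivatives.

\subsection{Eigenfunctions on a cylinder}

Given $k$, write $x=(y,z)\in\RR^{k+1}\times\RR^{n-k}$ and, likewise,
$\nn=(\nn_y,\nn_z)$. Then $\Gamma=\Sph^k\times\RR^{n-k}$ is the set
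$\{|y|^2=2k\}$. If $k\ge1$, it has $\nn=(y,0)/\sqrt{2k}$ and $|A|^2=\frac12$.

The space $L^2(\Gamma,\rho)$ has an orthogonal basis of functions $P$ that are
products of a spherical harmonic of degree $j$ and a Hermite polynomial in $z$
of degree $m$. They satisfy
\[
-\cL P=\left(\frac{j(j+k-1)}{2k}+\frac m2\right)P\,,
\]
where the spherical factor and the first term are absent if $k=0$. A smooth
solution $u\in L^2(\Gamma,\rho)$ of $-\cL u=\sigma u$ is orthogonal to every
$P$ with eigenvalue different from $\sigma$. To see this, test the equation
against $\chi(z/r)P$ for a cutoff function $\chi$, move $\cL$ onto the test
function, and let $r\to\infty$. The eigenvalue $0$ occurs only for constants,
and $\frac12$ only when $j+m=1$. Therefore, if $u\in L^2(\Gamma,\rho)$ is
smooth and $\cL u+|A|^2u=0$, then
\begin{equation}\label{e:kernel}
u\text{ is constant if }k=0\,,\qquad
u=\langle a,y\rangle+\langle b,z\rangle\text{ if }k\ge1\,,
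\end{equation}
for some $a\in\RR^{k+1}$ and $b\in\RR^{n-k}$.

\section{The ingredients of the proof}

In this section, we prove the identity \eqref{e:intro}, state two
propositions, and deduce Theorem \ref{t:main} from them.

\begin{Lem}\label{l:id}
Let $\Sigma$ be a shrinker with finite entropy. For every $e\in\RR^{n+1}$,
\begin{equation}\label{e:key}
\int_\Sigma|x|^2\,\langle\nn,e\rangle^2\,\rho
=2n\int_\Sigma\langle\nn,e\rangle^2\,\rho\,.
\end{equation}
Moreover, for every $0\le k\le n$ and every orthogonal splitting $x=(y,z)$ as
above,
\begin{equation}\label{e:mean}
\int_\Sigma\left(|y|^2-2k\right)\rho=2\int_\Sigma|\nn_z|^2\,\rho\,.
\end{equation}
\end{Lem}

\begin{proof}
We may assume that $|e|=1$. Set $s=\langle x,e\rangle$ and
\[
X=\left(|x|^2-2n\right)s\,e-\left(s^2-2\right)x\,.
\]
In the divergence of $X$, the terms $2s\langle x^T,e\rangle$ and
$-2s\langle e^T,x\rangle$ cancel. This leaves
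\begin{align*}
\dv_\Sigma X&=\left(|x|^2-2n\right)\left(1-\langle\nn,e\rangle^2\right)
-n\left(s^2-2\right)\\
&=|x|^2-ns^2-\left(|x|^2-2n\right)\langle\nn,e\rangle^2\,.
\end{align*}
Since $\frac12\langle x,X\rangle=|x|^2-ns^2$, \eqref{e:first} gives
\eqref{e:key}. To get \eqref{e:mean}, use instead $X=(y,0)$, which has
$\dv_\Sigma X=k+1-|\nn_y|^2=k+|\nn_z|^2$.
\end{proof}

The first proposition is the heart of the proof.

\begin{Pro}\label{p:split}
Suppose that shrinkers $\Sigma_i$ with $\lambda(\Sigma_i)\le\lambda_0$
converge smoothly with multiplicity one to $\Sph^k\times\RR^{n-k}$. Then, for
all large $i$, there is an $(n-k)$-dimensional subspace
$V_i\subset\RR^{n+1}$ that is tangent to $\Sigma_i$ almost everywhere.
Furthermore, $V_i\to\{0\}\times\RR^{n-k}$.
\end{Pro}

The second is a compactness statement of a standard kind; cf.\ \cite{CM2} and
\cite{CIM}.

\begin{Pro}\label{p:compact}
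Suppose that shrinkers $\Sigma_i$ with $\lambda(\Sigma_i)\le\lambda_0$ satisfy
($\dagger$) with a fixed $C$ and with radii $R_i\to\infty$. Then a subsequence
converges smoothly with multiplicity one to a generalized cylinder.
\end{Pro}

These will be proven in Sections \ref{s:split} and \ref{s:compact}.

\subsection{The proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main} using Propositions \ref{p:split}
and \ref{p:compact}]
If the theorem fails, then there are shrinkers $\Sigma_i$ as in Proposition
\ref{p:compact}, none of which is a generalized cylinder. After a rotation, a
subsequence converges to $\Gamma=\Sph^k\times\RR^{n-k}$. By Proposition
\ref{p:split}, further rotations tending to the identity make $\nn_z=0$ almost
everywhere on $\Sigma_i$. Fix a large $i$ and write $\Sigma=\Sigma_i$.

For $e\in\{0\}\times\RR^{n-k}$ and $\phi\in C_c^1(\RR^{n+1})$, put
$X=\phi\,\rho^{-1}e$ into \eqref{e:first}. Since $e$ is tangent to $\Sigma$,
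the result is $\int\partial_e\phi\,d\mu=0$. Thus $\mu$ is invariant under
translations in $z$.

Let $r=\sqrt{2n}+1$. By the convergence, the slice
$\Sigma\cap\{z=0,\ |y|<r\}$ is a small smooth graph $N$ over $\Sph^k$ (a point
if $k=0$). By the invariance,
\[
\Sigma\cap\{|y|<r\}=N\times\RR^{n-k}
\]
with multiplicity one. This product is a complete smooth embedded shrinker,
and it has $H\ge0$ by ($\dagger$). It is therefore a generalized cylinder by
Theorem \ref{t:class}. As $N$ is compact, this cylinder must be $\Gamma$.

It follows that $|y|^2-2k$ vanishes on the part of $\Sigma$ in $\{|y|<r\}$ and
is positive on the rest. Its Gaussian integral is zero by \eqref{e:mean}, so
the rest has no mass. Hence $\Sigma=\Gamma$, which is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{p:split}}\label{s:split}

\begin{proof}[Proof of Proposition \ref{p:split}]
Let $\Gamma=\Sph^k\times\RR^{n-k}$. The equation
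\begin{equation}\label{e:orth}
\int_{\Sigma_i}\langle\nn,e\rangle\,\nn_y\,\rho=0
\end{equation}
imposes $k+1$ linear conditions on $e\in\RR^{n+1}$, so we can choose an
$(n-k)$-dimensional space $V_i$ of solutions. We claim that $V_i$ is tangent
to $\Sigma_i$ almost everywhere once $i$ is large.

Suppose not. Along a subsequence, there are then vectors $e_i\in V_i$, not
necessarily of unit length, so that $u_i=\langle\nn,e_i\rangle$ satisfies
\begin{equation}\label{e:norm}
\int_{\Sigma_i}u_i^2\,\rho=1\qquad\text{and, by \eqref{e:key},}\qquad
\int_{\Sigma_i}|x|^2\,u_i^2\,\rho=2n\,.
\end{equation}
Here $\nn$ is chosen to converge to the normal of $\Gamma$ on the graphical
part of $\Sigma_i$. Its sign elsewhere does not affect any of the integrals.

Regard the $u_i$ as functions on domains exhausting $\Gamma$. They are locally
bounded in $L^2$, and they solve the linear elliptic equations
\eqref{e:trans}, whose coefficients converge smoothly on compact sets. By
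interior estimates, a subsequence converges smoothly on compact sets to a
solution $u$ of $\cL u+|A|^2u=0$ on $\Gamma$.

Nothing is lost at infinity. Indeed, \eqref{e:norm}, \eqref{e:area} and the
Cauchy--Schwarz inequality give, for every $r>0$,
\[
\int_{\Sigma_i\setminus B_r}u_i^2\,\rho\le\frac{2n}{r^2}
\qquad\text{and}\qquad
\int_{\Sigma_i\setminus B_r}|u_i|\,|\nn_y|\,\rho
\le\frac{\sqrt{2n\lambda_0}}{r}\,.
\]
Restricting the integrals in \eqref{e:orth} and \eqref{e:norm} to $B_r$, and
letting first $i\to\infty$ and then $r\to\infty$, we obtain
\begin{equation}\label{e:limit}
\int_\Gamma u\,\nn_y\,\rho=0\,,\qquad
\int_\Gamma u^2\rho=1\,,\qquad
\int_\Gamma|x|^2\,u^2\rho\le2n\,.
\end{equation}

Now use \eqref{e:kernel}. If $k=0$, then $u$ and $\nn_y=\pm1$ are constant, so
the first two conditions in \eqref{e:limit} are incompatible. If $k\ge1$, then
$u=\langle a,y\rangle+\langle b,z\rangle$. The first condition gives $a=0$,
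and then the second gives $b\ne0$. Choose coordinates on $\RR^{n-k}$ so that
$u=|b|\,z_1$. For the probability measure on $\Gamma$ proportional to $\rho$,
the $z_j$ are independent Gaussians with second moment $2$ and fourth moment
$12$. Since $|x|^2=2k+z_1^2+\sum_{j>1}z_j^2$ on $\Gamma$, we get
\[
\int_\Gamma|x|^2\,u^2\rho
=\left(2k+\frac{12}{2}+2(n-k-1)\right)\int_\Gamma u^2\rho=2n+4\,.
\]
This contradicts the third condition in \eqref{e:limit} and proves the claim.

Finally, any limit of unit vectors in the $V_i$ is tangent to $\Gamma$ at
every point, so it lies in $\{0\}\times\RR^{n-k}$. The dimensions agree, and
thus $V_i\to\{0\}\times\RR^{n-k}$.
\end{proof}

\section{Proof of Proposition \ref{p:compact}}\label{s:compact}

We will extract a limit, show that it is a single cylinder, and then rule out
higher multiplicity. In the last step, the use of the separation between two
sheets comes from \cite{CM2}. On a cylinder, an explicit barrier finishes that
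argument.

\begin{proof}[Proof of Proposition \ref{p:compact}]
\emph{The limit.}
By the bound on $|A|$ and \eqref{e:area}, near any given point and for large
$i$, $\Sigma_i$ consists of a bounded number of disjoint graphs of uniform
size with uniform $C^2$ bounds. Elliptic estimates for the shrinker equation
bound their higher derivatives, so these graphs converge smoothly along a
diagonal subsequence. Two limit graphs cannot cross, because $\Sigma_i$ is
embedded. If they touch, then they coincide by the strong maximum principle.
The limit is therefore a smooth properly embedded shrinker $\Gamma$ with
polynomial volume growth. It is not empty, since \eqref{e:mean} with $k=n$
shows that each $\Sigma_i$ meets $\{|x|^2\le2n\}$.

Being properly embedded in $\RR^{n+1}$, $\Gamma$ is two-sided, so the local
graphs can be ordered by height. Over any compact connected domain
$\Omega\subset\Gamma$, and for large $i$, they therefore fit together into
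finitely many disjoint normal graphs, which converge smoothly to $\Omega$.
Since $H$ does not change sign on such a graph, it does not change sign on
$\Omega$. By Theorem \ref{t:class}, every component of $\Gamma$ is a
generalized cylinder.

\vskip2mm
\emph{The limit is connected.}
We show that any two generalized cylinders $\Gamma'$ and $\Gamma''$ meet. Let
their spherical factors have dimensions $l\le k$, respectively, and choose
coordinates so that $\Gamma''=\{|y|^2=2k\}$. At a point of $\Gamma'$ closest
to the origin, $|y|^2\le|x|^2=2l\le2k$. On the other hand, \eqref{e:mean}
applied to $\Gamma'$ gives a point of $\Gamma'$ where $|y|^2\ge2k$. As
$\Gamma'$ is connected, it meets $\Gamma''$. Thus $\Gamma$ has just one
component, which we may take to be $\Sph^k\times\RR^{n-k}$.

\vskip2mm
\emph{The multiplicity is one.}
Let $\psi=4n+2-|z|^2$ and $\Omega=\Gamma\cap\{\psi\ge0\}$. On the compact set
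$\Omega$,
\[
L\psi\ge\cL\psi+\tfrac12\psi=2k+1+\tfrac12|z|^2\ge1\,.
\]
Suppose that, for infinitely many $i$, there are two sheets of $\Sigma_i$ over
$\Omega$, and let $w_i>0$ be the difference of their heights. Subtracting the
two shrinker equations gives $L_iw_i=0$, where $L_i$ is a linear elliptic
operator whose coefficients converge uniformly on $\Omega$ to those of $L$. In
particular, $L_i\psi>0$ on $\Omega$ for large $i$.

Set $t=\max_\Omega(\psi/w_i)>0$. Then $tw_i-\psi$ is nonnegative and vanishes
at some point $p$. This point is interior, because $\psi=0$ on
$\partial\Omega$. Hence
\[
0\le L_i(tw_i-\psi)(p)=-L_i\psi(p)<0\,,
\]
which is impossible. So, for large $i$, there is exactly one sheet over
$\Omega$, and therefore exactly one over any given larger compact connected
domain in $\Gamma$.
\end{proof}

\end{document}
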